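\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title[Hamilton cycles in regular graphs: a short proof]{A short proof of the Bollob\'as--H\"aggkvist conjecture for large $3$-connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Lo, Osthus and Staden showed that a large $3$-connected regular graph has a Hamilton cycle as soon as its degree is at least a quarter of its order. We give a short proof of their theorem. Apart from textbook facts, it quotes only the Hamiltonicity of robust outexpanders of linear minimum degree.
\end{abstract}

\maketitle

\section{Introduction}

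We give a short proof of the following theorem of K\"uhn, Lo, Osthus and Staden~\cite{klos2}.

\begin{theorem}\label{main}
If $n$ is sufficiently large and $D\ge n/4$, then each $3$-connected $D$-regular graph of order $n$ has a Hamilton cycle.
\end{theorem}

The question goes back to Bollob\'as~\cite{bollobas} and H\"aggkvist (see~\cite{jackson}), who conjectured that degree $n/(t+1)$ forces a Hamilton cycle in a $t$-connected regular graph. Jackson~\cite{jackson} proved this for $t=2$, while Jung~\cite{jung} and Jackson, Li and Zhu~\cite{jlz} refuted it for $t\ge4$. For $t=3$, the bound $D\ge 7n/22$ of Li and Zhu~\cite{lizhu} was improved to $D\ge2(n+7)/7$ by Broersma, van den Heuvel, Jackson and Veldman~\cite{bhjv}.

The original proof of Theorem~\ref{main} takes two papers. The first~\cite{klos1} decomposes a dense regular graph into robust expanders and settles five of the eight configurations that can arise. The second~\cite{klos2} settles the other three in some sixty pages, and also uses the theorem of~\cite{jlz} that longest cycles in these graphs are dominating. Later, Lo and Patel~\cite{lopatel} removed the dependence on the regularity lemma. Gruslys and Letzter~\cite{gl} gave a shorter proof of a similar decomposition and used flows to balance its bipartite pieces, though without joining the pieces into one cycle. Patel and Stroh~\cite{ps} combined balancing with connecting at the cost of a bounded number of vertices, and Shan~\cite{shan} obtained Hamilton cycles under the stronger hypothesis of $4$-toughness. We know of no proof of Theorem~\ref{main} that avoids the case analysis of~\cite{klos1,klos2}.

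We keep the overall plan of~\cite{klos1,klos2}: decompose the graph, find a small path system that connects and balances the pieces, and extend it to a Hamilton cycle. The main saving is in finding the path system. No result of~\cite{gl,jlz,klos1,klos2} is assumed. Beyond textbook facts, such as the theorems of Hall and K\"onig and the integrality of maximum flows, we quote only a theorem of K\"uhn, Osthus and Treglown~\cite{kot} (Theorem~\ref{kot} below), on which the original proof also rests. Like~\cite{klos2}, we give no explicit bound on how large $n$ must be.

Section~\ref{examples} recalls why the theorem is sharp. Section~\ref{sketch} outlines the argument and says which ideas are borrowed. The general tools are proved in Section~\ref{tools}. Sections~\ref{sec0}--\ref{sec1} treat the three cases of the proof, and Section~\ref{final} puts them together.

\section{Extremal examples}\label{examples}

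The following graph is due to Jung~\cite{jung} and to Jackson, Li and Zhu~\cite{jlz}. Let $D$ be a large multiple of four. Take a complete bipartite graph with classes $A,B$ of sizes $D,D-1$, and two cliques $V_1,V_2$ of order $D+1$. Delete $D/4$ disjoint edges from each clique, and match the $D$ ends of these edges to $A$. The result is $3$-connected and $D$-regular, and has $4D+1$ vertices. Deleting $A$ leaves $|A|+1$ components, so there is no Hamilton cycle. This configuration reappears in Lemma~\ref{tight}.

Nor can the connectivity be lowered. Three near-cliques attached to two further vertices give non-Hamiltonian $2$-connected regular graphs of degree about $n/3$; see~\cite[Section~2]{klos2}.

\section{Outline of the proof}\label{sketch}

\subsection{Clusters and tours}
After ignoring $o(n^2)$ `bad' edges, the graph falls into $k$ non-bipartite and $\ell$ bipartite expanding clusters, where $k+2\ell\le4$. It suffices to find a \emph{tour}: a small path system that joins up the clusters and makes up for the difference between the two sides of each bipartite cluster. This reduction is from~\cite{klos1}. As there and in~\cite{gl}, the clusters come from refining a partition for as long as possible. By pairing the parts we treat both kinds of cluster at once.

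\subsection{Finding a tour}
When $k+2\ell=4$ and $k\ge2$, a double count using $n\le4D$ shows that no bounded set of vertices covers the bad edges (Lemma~\ref{count}). A related count is used in~\cite{gl} to find two disjoint edges between clusters. Our version settles the case $\ell=0$ at once, in place of the dominating cycle theorem.

When $\ell=2$, we take a matching between the two clusters and add a matching inside each, treating vertices of large degree last. The tour in~\cite[Section~6]{klos2} is built in this way too. Here the first matching either has two edges or comes from rounding two numbers and applying a single flow. The use of flows for balancing goes back to~\cite{gl}.

The case $\ell=1$ contains the longest part of~\cite{klos2}. We move vertices between the parts to make the two sides of the bipartite cluster as equal as possible. If they still differ by two or more, then the bad edges we need form a graph of small maximum degree, and can be chosen greedily. Such moves are considered in~\cite[Section~7.1.1]{klos2}, but are set aside because they destroy a maximum degree condition needed there. We do without that condition. In the critical case, Lemma~\ref{count} gives a large matching of bad edges at one side, and this matching survives every move in favour of that side. Making such moves leaves only the configuration of Section~\ref{examples}, which we exclude by an edge count taken from~\cite[Section~7.7]{klos2}.

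\section{Notation and general tools}\label{tools}

\subsection{Notation}\label{notation}
Suppose that Theorem~\ref{main} is false. Then for infinitely many $n$ there is a non-Hamiltonian $3$-connected $D$-regular graph $G$ of order $n$ with $D=D(n)\ge n/4$. We fix such a sequence of graphs for the rest of the paper. All sets and subgraphs depend on $n$, asymptotic notation refers to this sequence, and statements are made for large $n$. We pass to subsequences freely, in particular when a proof splits into cases.

We write $e(X)$ for the number of edges of $G[X]$. For disjoint $X,Y$, the graph $G[X,Y]$ consists of the edges between $X$ and $Y$, and $e(X,Y)$ is their number. A subgraph \emph{meets} $X$ if one of its edges has an end in $X$, and \emph{misses} $X$ otherwise. A \emph{path system} is a union of vertex-disjoint paths, each with at least one edge. It may be empty.

\subsection{Partitions into expanders}
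A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for each vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{kot}; see also~\cite{lopatel}]\label{kot}
For each $\gamma\in(0,1)$ there is $\tau>0$ such that, for each $\nu\in(0,\tau]$ and all sufficiently large $N$, every robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and outdegrees at least $\gamma N$ has a directed Hamilton cycle.
\end{theorem}

For $X,Y\subseteq V(G)$, say that $X$ \emph{expands into} $Y$ if for each constant $\tau>0$ there is a constant $\nu>0$ with the following property. For large $n$, whenever $S\subseteq X$ and $\tau n\le|S|\le|X|-\tau n$, at least $|S|+\nu n$ vertices of $Y$ have at least $\nu n$ neighbours in $S$. Changing $X$ and $Y$ by $o(n)$ vertices preserves this: apply the definition with $\tau/2$, and halve $\nu$.

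A \emph{paired partition} is a partition of $V(G)$ into a fixed number of \emph{parts}, together with an involution $P\mapsto P^*$ on the parts. We allow $P^*=P$. An edge is \emph{good} if it joins some part $P$ to $P^*$, and \emph{bad} otherwise. For $F\subseteq G$ let
\[
w_P(F):=\sum_{v\in P}d_F(v)-\sum_{v\in P^*}d_F(v).
\]
Good edges contribute nothing to $w_P$, and regularity gives
\begin{equation}\label{reg}
w_P(G)=D(|P|-|P^*|).
\end{equation}
In particular, $|P|-|P^*|=o(n)$ whenever there are $o(n^2)$ bad edges.

\begin{lemma}\label{structure}
On some subsequence, $G$ has a paired partition with at most four parts and $o(n^2)$ bad edges, in which each part $P$ has at least $D-o(n)$ vertices and expands into $P^*$.
\end{lemma}

\begin{proof}
Consider paired partitions, defined on any subsequence, that have $o(n^2)$ bad edges and all parts of size $\Omega(n)$. The partition with one part is an example. In any such partition, some vertex of $P^*$ lies on only $o(n)$ bad edges, so $|P|\ge D-o(n)$. Hence there are at most four parts. Choose a partition with as many parts as possible.

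Suppose that a part $P$ does not expand into $P^*$. On a further subsequence we find $\nu=o(1)$ and $S\subseteq P$, with $|S|,|P\sm S|=\Omega(n)$, such that the set $T$ of vertices of $P^*$ with at least $\nu n$ neighbours in $S$ satisfies $|T|\le|S|+o(n)$. Count ordered pairs $(u,v)$ of adjacent vertices. There are $D|S|$ with $u\in S$, and all but $o(n^2)$ of these have $v\in T$. There are only $D|T|\le D|S|+o(n^2)$ with $v\in T$. So all but $o(n^2)$ pairs satisfy $1_S(u)=1_T(v)$.

Split each part $Q$ into the classes $Q_{ij}:=\{u\in Q:1_S(u)=i,\ 1_T(u)=j\}$, and pair $Q_{ij}$ with $(Q^*)_{ji}$. There are still $o(n^2)$ bad edges, so paired classes differ in size by $o(n)$. On a subsequence, each class has size $o(n)$ or $\Omega(n)$. Discard the small classes and put their vertices into any large one. Each of $S$ and $P\sm S$ contains a large class, as does each old part other than $P$. So the number of parts has grown, a contradiction.
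\end{proof}

Fix this partition. Choose $\eps=o(1)$ such that at most $\eps^2n^2$ edges are bad, and let $V_0$ be the set of vertices on more than $\eps n$ bad edges. Then $|V_0|\le2\eps n$. Put $\eta:=10^{-4}$. A paired partition is \emph{admissible} if it arises from the fixed one by redistributing $V_0$ among the parts, and each vertex of each part $P$ has at least $\eta D$ neighbours in $P^*\sm V_0$.

Vertices outside $V_0$ satisfy this condition automatically, and every vertex has at least $(D-|V_0|)/4$ neighbours in $Q\sm V_0$ for some part $Q$. So admissible partitions exist. They all satisfy the conclusion of Lemma~\ref{structure}. We shall pass between them by the following \emph{moves}.
\begin{itemize}
\item[(M)] \emph{Let $Q$ be a part of an admissible partition. If $v\notin Q^*$ has at least $2\eta D$ neighbours in $Q$, then moving $v$ to $Q^*$ gives an admissible partition.}
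\end{itemize}
Indeed, $v$ has at least $\eta D>\eps n$ neighbours in $Q\sm V_0$, which also shows that $v\in V_0$. From now on all paired partitions are admissible, and `good' and `bad' refer to the current one.

The sets $P\cup P^*$ are the \emph{clusters}, and a cluster is \emph{bipartite} if $P\ne P^*$. We say that $G$ has \emph{type} $(k,\ell)$ if there are $\ell$ bipartite clusters and $k$ others. Thus $k+2\ell\le4$.

\begin{lemma}\label{count}
Let $G$ have type $(4,0)$ or $(2,1)$, and let $Z$ be a set of $O(1)$ vertices. In any admissible partition, at least $D/2$ bad edges miss $Z$.
\end{lemma}

\begin{proof}
Let $m$ be the number of bad edges missing $Z$. Put $s_P:=D-|P^*\sm Z|+1$ if $P=P^*$, and $s_P:=D-|P^*\sm Z|$ otherwise. Each vertex of $P\sm Z$ lies on at least $s_P$ edges that are bad or end in $Z$. There are four parts, at least two of which have $P=P^*$, so
\[
\sum_Ps_P\ge4D-(n-|Z|)+2\ge|Z|+2.
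\]
Summing over the vertices of those sets $P\sm Z$ with $s_P>0$ gives $2m+D|Z|\ge(D-o(n))(|Z|+2)$. Hence $m\ge D-o(n)$.
\end{proof}

\subsection{Connectors and tours}
Let $\mathcal X$ be a partition of $V(G)$ and $F$ a path system. The \emph{reduced multigraph} of $F$ has vertex set $\mathcal X$ and one edge (possibly a loop) for each path of $F$, joining the sets that contain its ends. We call $F$ a \emph{connector} for $\mathcal X$ if this multigraph is connected and all its degrees are even. Unless we say otherwise, $\mathcal X$ is the set of clusters. A \emph{tour} is a connector $F$ with $o(n)$ edges such that
\begin{equation}\label{balanced}
w_P(F)=2(|P|-|P^*|)\quad\text{for every part }P.
\end{equation}
This condition is empty when $P=P^*$, and is the same for $P$ as for $P^*$.

\begin{lemma}\label{tour}
If some admissible partition has a tour, then $G$ is Hamiltonian.
\end{lemma}

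\begin{proof}
Let $|Z|=o(n)$, and let $\Gamma$ be the graph of good edges on $(P\cup P^*)\sm Z$. Its minimum degree is at least $\eta D/2\ge\eta n/8$. If $\Gamma$ were disconnected, each of its components $K$ would have at least $\eta n/8$ vertices in each of $P$ and $P^*$. Expansion would then give $|K\cap P|<|K\cap P^*|<|K\cap P|$. So $\Gamma$ is connected, and by its minimum degree it has diameter at most $24/\eta$.

Let $F$ be a tour. If $F$ is empty, then there is only one cluster, and we replace $F$ by a good edge. An Euler circuit of the reduced multigraph orients the paths of $F$ and orders them cyclically, so that each ends in the cluster where the next begins. By the first paragraph, we can greedily join each path to the next by a bounded number of good edges, through at least one new vertex. This gives a cycle $C$ of length $o(n)$ with a good edge in every cluster. As $w_P(C)=w_P(F)$, condition~\eqref{balanced} says that $|P\sm V(C)|=|P^*\sm V(C)|$ for every $P$.

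Fix a cluster $P\cup P^*$ and an edge $xy$ of $C$ with $x\in P$ and $y\in P^*$. Put $L:=P\sm V(C)$ and $R:=P^*\sm V(C)$. It suffices to replace $xy$ by a path with interior $L\cup R$, and to do so for every cluster. If $P=P^*$, let $\phi:R\to L$ be the identity. Otherwise let $\phi:R\to L$ be given by a perfect matching of $G[L,R]$. One exists, since Hall's condition for $S\subseteq L$ follows from the minimum degree if $|S|$ or $|L\sm S|$ is less than $\eta n/8$, and from expansion otherwise. In both cases put $\phi(y):=x$.

Define a digraph on $L\cup\{x\}$ with an arc from $u$ to $\phi(v)\ne u$ whenever $v\in R\cup\{y\}$ and $uv\in E(G)$. It has at least $n/5$ vertices, and all its in- and outdegrees are at least $\eta n/8$. Since $L\cup\{x\}$ expands into $R\cup\{y\}$, for each $\tau>0$ it is a robust $(\nu,\tau)$-outexpander for some constant $\nu>0$. Theorem~\ref{kot} gives a Hamilton cycle $x,\phi(v_1),\dots,\phi(v_m),x$. Then $x\,v_1\,\phi(v_1)\cdots v_m\,\phi(v_m)\,y$ is the path we need, where $v_i\,\phi(v_i)$ is read as one vertex if $P=P^*$.
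\end{proof}

\subsection{Small connectors}
We use $3$-connectivity only through the following consequence of K\"onig's theorem: if $X$ and its complement both have at least three vertices, then three disjoint edges leave $X$.

For a partition into at most three sets, a \emph{basic connector} is
\begin{itemize}
\item the empty graph, if there is one set;
\item a matching of size two between the sets, if there are two;
\item a union of matchings $M_1\subseteq G[X,X_1]$ and $M_2\subseteq G[X,X_2]$ of size two with at most one common vertex, if there are three sets, named $X,X_1,X_2$ in some order.
\end{itemize}
These are connectors: in the last case the reduced multigraph is a triangle or a pair of double edges. The next two propositions are versions of~\cite[Lemma~6.3]{klos1} and~\cite[Proposition~5.2]{klos2}.

\begin{proposition}\label{basic}
Each partition of $V(G)$ into at most three sets of size at least three has a basic connector.
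\end{proposition}

\begin{proof}
Only the case of three sets needs an argument. Each set sends two disjoint edges to one of the others. So some set $X$ is joined to both others by matchings $M_1,M_2$ of size two. Suppose that these have the same two ends in $X$. Some edge $g$ leaving $X$ misses both of these ends; say $g$ goes to the same set as $M_1$. Exchange $g$ for an edge of $M_1$, choosing the one it meets if there is one.
\end{proof}

\begin{proposition}\label{merge}
Let $X,Y$ be clusters joined by ten disjoint edges. Let $F$ be a connector with at most four edges for the partition into clusters with $X$ and $Y$ merged. Then adding one or two edges of $G[X,Y]$ makes $F$ a connector for the clusters.
\end{proposition}

\begin{proof}
Two of the ten edges miss $V(F)$. In the reduced multigraph of $F$ on the clusters, the degrees of $X$ and $Y$ have the same parity. Add one of the two edges if these degrees are odd, and both if they are even.
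\end{proof}

\begin{proposition}\label{two}
Let $X,Y$ partition $V(G)$, with $|X|,|Y|\ge3$, and let each of $X,Y$ be divided into at most two classes. Then some matching of size two in $G[X,Y]$ meets every class that $G[X,Y]$ meets.
\end{proposition}

\begin{proof}
Take a matching $M$ of size two in $G[X,Y]$ that meets as many classes as possible. Suppose that $M$ misses the class of $x$, where $xy$ is an edge of $G[X,Y]$ and, say, $x\in X$. Then both edges of $M$ meet the other class of $X$. Exchange $xy$ for the edge of $M$ containing $y$; failing that, for an edge meeting the class of $y$; and failing that, for either edge. The new matching meets the class of $x$ and every class that $M$ met, a contradiction.
\end{proof}

\section{$(k,0)$: No bipartite cluster}\label{sec0}

Here~\eqref{balanced} imposes no condition, and the tools above already suffice.

\begin{lemma}\label{case0}
If $G$ has type $(k,0)$, then some admissible partition has a tour.
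\end{lemma}

\begin{proof}
Take any admissible partition. If $k\le3$, a basic connector is a tour. Let $k=4$. A maximal matching of bad edges has more than $54$ edges, as otherwise its vertex set would contradict Lemma~\ref{count}. So ten of its edges join the same two clusters. Merge these clusters, and apply Propositions~\ref{basic} and~\ref{merge}.
\end{proof}

\section{$(0,2)$: Two bipartite clusters}\label{sec2}

This section is devoted to the next lemma.

\begin{lemma}\label{case2}
If $G$ has type $(0,2)$, then some admissible partition has a tour.
\end{lemma}

Let the clusters be $W_i=A_i\cup B_i$ for $i=1,2$, where $B_i=A_i^*$, and put $H:=G[W_1,W_2]$. Choose an admissible partition that minimises $e(H)$ and, subject to this, $\sum_Pe(P)$. Then
\begin{equation}\label{half}
\Delta(H)\le D/2\quad\text{and}\quad\Delta(G[P])\le D/2\ \text{ for every part }P.
\end{equation}
Indeed, by (M) a vertex violating the first bound could be moved to the other cluster, and one violating the second could be moved to $P^*$.

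Comparing~\eqref{reg} with~\eqref{balanced}, we see that a tour should imitate $G$ scaled by $2/D$. We first imitate $H$ by a matching $M$, with errors
\[
\theta_P:=w_P(H)/D-w_P(M)/2,
\]
and then add edges inside the parts.

\subsection{The matching between the clusters}

\begin{lemma}\label{cross}
There is a non-empty matching $M\subseteq H$ of even size $o(n)$ such that, for every part $P$, either $\theta_P\le1/2$, or $\theta_P<1$ and $M$ misses $P$.
\end{lemma}

\begin{proof}
Put $c_i:=w_{A_i}(H)/D$, and name the parts so that $c_1\ge c_2\ge0$.

Suppose first that $c_1\le1/2$. Take $M$ from Proposition~\ref{two}, with the four parts as classes. If $M$ meets $P$, then $w_P(M)\ge0$, so $\theta_P\le1/2$. If $M$ misses $P$, then so does $H$. In that case $w_P(H)<0$ and $w_P(M)=-2$, so $\theta_P<1$.

Now suppose that $c_1>1/2$. Round $c_i$ to the integer $r_i=c_i+x_i$ with $-1/2\le x_i<1/2$. Then $r_1\ge r_2\ge0$ and $1\le r_1=o(n)$. It suffices to find a matching $M$ consisting of $p:=r_1+r_2$ edges of $G[A_1,A_2]$ and $q:=r_1-r_2$ edges of $G[A_1,B_2]$. For then $e(M)=2r_1$ and $w_{A_i}(M)=2r_i$, so $|\theta_P|\le1/2$ for every $P$.

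Form a network with arcs of capacity one from a source to each vertex of $A_1$, along each edge from $A_1$ to $W_2$, from each vertex of $A_2$ to a node $\alpha$, and from each vertex of $B_2$ to a node $\beta$. Join $\alpha$ and $\beta$ to a sink by arcs of capacities $p$ and $q$. By~\eqref{half}, sending $2/D$ through every edge of $G[A_1,W_2]$ respects the unit capacities. The amounts that reach $\alpha$ and $\beta$ are at least
\[
\tfrac2D\bigl(e(A_1,A_2)-e(B_1,B_2)\bigr)=c_1+c_2
\quad\text{and}\quad
\tfrac2D\bigl(e(A_1,B_2)-e(B_1,A_2)\bigr)=c_1-c_2.
\]
Scaling down each of the two streams if necessary, we get a feasible flow of value at least
\[
\min\{p,c_1+c_2\}+\min\{q,c_1-c_2\}=p+q-\max\{0,\,x_1+x_2,\,x_1-x_2,\,2x_1\}>p+q-1.
\]
So there is an integral flow of value $p+q$, and this gives $M$.
\end{proof}

\subsection{Proof of Lemma~\ref{case2}}
Take $M$ from Lemma~\ref{cross}, and fix an edge $e_0$ of $M$. Starting from $M$, we extend our path system inside each of the two clusters in turn. Let $P$ be a part of the current cluster for which
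\[
m:=|P|-|P^*|-w_P(M)/2\ge0.
\]
Then $m=o(n)$, and $m$ is an integer because $e(M)$ is even. To achieve~\eqref{balanced} we must add $m$ edges of $G[P]$. By~\eqref{reg} we have $2e(P)+w_P(H)\ge D(|P|-|P^*|)$, that is,
\[
e(P)\ge(m-\theta_P)D/2.
\]
Let $R$ be the set of vertices of degree at least $D/100$ in $G[P]$, or any $m$ of them if there are more than $m$. Put $j:=m-|R|$.

Suppose that $j\ge1$. Then $G[P\sm R]$ has maximum degree less than $D/100$, and by~\eqref{half} it has at least $(j-\theta_P)D/2$ edges. We add $j$ of these edges one at a time. Each must be disjoint from $e_0$ and from the earlier ones, and must not join the two ends of a path of the current system. At each step this rules out at most $2jD/100+o(n)<jD/4$ edges. There are at least $jD/4$ edges to choose from, unless $j=1$ and $\theta_P>1/2$. In that case $\theta_P<1$ and $M$ misses $P$, so there is an edge and none is ruled out.

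Finally, whatever the value of $j$, join each vertex of $R$ to its own neighbour in $P\sm R$ outside the current system. This is possible since only $o(n)$ vertices are ever used. We have now added $m$ edges, and still have a path system.

When both clusters have been treated, the path containing $e_0$ has no other edge of $H$, so it has one end in each cluster. The number of such paths is even, because $e(M)$ is even. Hence we have a tour.\qed

\section{$(k,1)$: One bipartite cluster}\label{sec1}

It remains to prove the following.

\begin{lemma}\label{case1}
If $G$ has type $(k,1)$, then some admissible partition has a tour.
\end{lemma}

Given an admissible partition, let $W=A\cup B$ be the bipartite cluster, where $B=A^*$. Let $U$ be the union of the other clusters $V_1,\dots,V_k$, where $k\le2$. Put $t:=|A|-|B|$ and $w:=w_A$. We seek a connector $F$ with $o(n)$ edges and $w(F)=2t$. For a basic connector, $w(F)$ is even and $|w(F)|\le4$.

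Let $G_A:=G[A]\cup G[A,U]$ be the graph of bad edges meeting $A$. Let $\mu(A)$ be the size of its largest matching, and put $b(A):=2e(A)+e(A,U)$. Define $G_B$, $\mu(B)$ and $b(B)$ likewise. Then~\eqref{reg} becomes
\begin{equation}\label{bb}
b(A)-b(B)=Dt.
\end{equation}

\subsection{Moves and large matchings}
Call a move as in (M) \emph{raising} if it increases $t$. Such a move takes a vertex from $B$ to $A\cup U$, or from $U$ to $A$. So it increases $t$ by one or two, and every edge of $G_A$ remains in $G_A$.

\begin{proposition}\label{stuck}
If there is no raising move, then $b(B)\le\mu(B)D/400$.
\end{proposition}

\begin{proof}
Each vertex of $B$ has fewer than $2\eta D$ neighbours in $B$ and in each $V_i$. Each vertex of $U$ has fewer than $2\eta D$ neighbours in $B$. So $\Delta(G_B)\le6\eta D$. The $2\mu(B)$ vertices of a largest matching cover all edges of $G_B$. Hence $b(B)\le2e(G_B)\le24\eta D\mu(B)$.
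\end{proof}

\begin{proposition}\label{topup}
Let $F$ be a basic connector. There is a tour if $w(F)\le2t$ and $\mu(A)\ge6|t|+20$, and also if $w(F)\ge2t$ and $\mu(B)\ge6|t|+20$.
\end{proposition}

\begin{proof}
By symmetry, consider the first case. The number $s:=2t-w(F)$ is even, and $0\le s\le2|t|+4=o(n)$. As $F$ has at most eight vertices, $G_A$ has $3s$ disjoint edges missing $V(F)$. Either $s$ of them lie in $G[A]$, and we add $s/2$ of these to $F$; or $s$ of them lie in the same $G[A,V_i]$, and we add all $s$.
\end{proof}

\subsection{Tours when $|t|\le1$}
We first consider the case in which $U$ can be treated as a single cluster.

\begin{lemma}\label{linked}
Suppose that $|t|\le1$, and that either $k\le1$ or $G[V_1,V_2]$ has ten disjoint edges. Then there is a tour.
\end{lemma}

\begin{proof}
We may assume that $t\in\{0,1\}$. If $k=0$, then $e(A)\ge t$ by~\eqref{bb}, and $t$ edges of $G[A]$ form a tour. Let $k\ge1$. By Proposition~\ref{merge}, it suffices to find a connector $F$ for $\{W,U\}$ with at most four edges and $w(F)=2t$.

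Take $M\subseteq G[W,U]$ from Proposition~\ref{two}, with classes $A,B,U$. If $M$ misses $B$, then either $t=1$ and we take $F:=M$, or $t=0$ and we may swap the names of $A$ and $B$. So assume that $M$ meets $B$.

If $M$ misses $A$, then $w(M)=-2$ and $e(A,U)=0$. Thus $2e(A)=Dt+b(B)\ge2t+2$, and we add any $t+1\le2$ edges of $G[A]$ to $M$.

If $M$ meets $A$, then $w(M)=0$, and we add $t$ edges of $G[A]$ to $M$. This fails only if $t=1$ and $e(A)=0$. But then $e(A,U)=D+b(B)>D$. So $G[A,U]$ is not a star, and two disjoint edges of it form $F$.
\end{proof}

The next lemma rules out the example of Section~\ref{examples}.

\begin{lemma}\label{tight}
Suppose that $k=2$, that $t=1$, and that some basic connector $F$ has $w(F)=4$. Then there is a tour.
\end{lemma}

\begin{proof}
All four edges of $F$ meet $A$. So $F=M_1\cup M_2$, where the $M_i\subseteq G[A,V_i]$ are matchings of size two with at most one common vertex. Suppose that $G_B$ has an edge $g$. If $g$ lies in $G[B]$, add it to $F$. If $g$ lies in $G[B,V_i]$, exchange it for an edge of $M_i$, choosing the one it meets if there is one. Either way we obtain a tour.

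So assume that $b(B)=0$. Then $b(A)=D$ by~\eqref{bb}. Also $|A|\ge D$, since the vertices of $B$ have all their neighbours in $A$. Hence $|U|\le4D-(2D-1)=2D+1$, and we may assume that $|V_1|\le D$. At least $|V_1|(D+1-|V_1|)\ge D$ edges leave $V_1$. None goes to $B$, and at most $b(A)-e(M_2)=D-2$ go to $A$. Thus $e(V_1,V_2)\ge2$.

Each $M_i$ has an edge $e_i$ disjoint from $M_{3-i}$. At most one edge of $G[V_1,V_2]$ meets both $e_1$ and $e_2$, so some edge $f$ of $G[V_1,V_2]$ is disjoint from some $e_i$. It is also disjoint from some edge $e$ of $M_{3-i}$. The matching $\{e_i,e,f\}$ has $w=2$, and its reduced multigraph is a triangle. So it is a tour.
\end{proof}

\subsection{Proof of Lemma~\ref{case1}}
Choose an admissible partition that minimises $|t|$. Suppose first that $|t|\ge2$, say $t\le-2$. Then there is no raising move, so Proposition~\ref{stuck} and~\eqref{bb} give $\mu(B)\ge400|t|$. A basic connector $F$ has $w(F)\ge-4\ge2t$, and Proposition~\ref{topup} gives a tour.

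So let $|t|\le1$. By Lemma~\ref{linked}, we may assume that $k=2$ and that $G[V_1,V_2]$ has no ten disjoint edges. Every bad edge lies in $G[V_1,V_2]$, $G_A$ or $G_B$. Take a maximal matching in each of these three graphs that has no $40$ disjoint edges, and let $Z$ be the set of all their vertices. By Lemma~\ref{count}, at least $D/2$ bad edges miss $Z$. So one of $G_A,G_B$ has at least $D/4$ edges and also a matching of size $40$. By symmetry we may assume that
\begin{equation}\label{rich}
\mu(A)\ge40\quad\text{and}\quad e(G_A)\ge D/4.
\end{equation}

Now make raising moves until $t\ge2$ or there is none left. This preserves~\eqref{rich}, and at the end $-1\le t\le3$. Let $F$ be a basic connector for the resulting partition. Since $6|t|+20<40$, Proposition~\ref{topup} gives a tour unless
\[
2t<w(F)\le4\quad\text{and}\quad\mu(B)<40.
\]
In that case $t\le1$, so there is no raising move. By Proposition~\ref{stuck} and~\eqref{rich}, we have $b(B)<D/10<b(A)$. So $t>0$ by~\eqref{bb}. Hence $t=1$ and $w(F)=4$, and Lemma~\ref{tight} gives a tour.\qed

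\section{Proof of Theorem~\ref{main}}\label{final}

Suppose that the theorem fails, and let $G$ be the sequence of counterexamples fixed in Section~\ref{notation}. By Lemma~\ref{structure}, on a subsequence $G$ has some type $(k,\ell)$ with $k+2\ell\le4$. Thus $\ell=0$, or $(k,\ell)=(0,2)$, or $\ell=1$. By Lemma~\ref{case0}, \ref{case2} or~\ref{case1} respectively, some admissible partition has a tour. Lemma~\ref{tour} now shows that $G$ is Hamiltonian, a contradiction.\qed

\end{document}
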